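\documentclass[12pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\vb}{\mathrm{vb}}
\newcommand{\tr}{\mathrm{Tr}}

\title{The Vector Balancing Constant for Zonotopes:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heck, Reis and Rothvoss proved that vectors from a zonotope $K \subseteq \setR^d$ can be signed, in randomized polynomial time, so that their sum lies in $O(\sqrt{d}\log\log\log d)\cdot K$. Reis later removed the triple logarithm. Both proofs draw on deep theorems of convex geometry and operator theory.
We give a short, self-contained proof that $\vb(K,K) \le 64\sqrt{d}$, using only basic linear algebra. The signs are found by a deterministic walk in polynomial time.
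The main observation is that a set of segments can be frozen during the walk at a cost, in dimensions, of twice its total Lewis weight, however many segments it contains.
\end{abstract}

\section{Introduction}

A basic task in \emph{discrepancy theory} is to assign signs to given vectors so that the signed sum is short. For symmetric convex bodies $K,Q \subseteq \setR^d$, the worst case is measured by the \emph{vector balancing constant}
\[
  \vb(K,Q) := \sup_{n \ge 1}\ \sup_{v_1,\ldots,v_n \in K}\ \min_{x \in \{-1,1\}^n} \Big\| \sum_{j=1}^n x_jv_j \Big\|_Q .
\]
For the cube $B_\infty^d = [-1,1]^d$, Spencer~\cite{Spe85} showed that $\vb(B_\infty^d,B_\infty^d) = O(\sqrt d)$, using the partial coloring method of Beck~\cite{Bec81}. Randomized algorithms for this bound were found by Bansal~\cite{Ban10} and by Lovett and Meka~\cite{LM12}. Levy, Ramadas and Rothvoss~\cite{LRR17} gave a deterministic one based on multiplicative weights.

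Given a matrix $A \in \setR^{m \times d}$ with rows $A_1,\ldots,A_m$, the sum of the \emph{segments} $[-A_i,A_i]$ is the \emph{zonotope} $K = A^\top B_\infty^m$. Schechtman asked whether Spencer's bound extends from the cube to all zonotopes. The difficulty is that $m$ may be much larger than $d$, and applying Spencer's theorem in $\setR^m$ loses a factor of $\sqrt{\log(2m/d)}$. We recall three ways of reducing this loss.

\paragraph{Gaussian measure of sections.}
The main theorem of Heck, Reis and Rothvoss~\cite[Theorem~1]{HRR22} states that $\vb(K,K) = O(\sqrt d \log\log\log d)$ for every zonotope, with signs computable in randomized polynomial time. They bound the Gaussian measure of sections of $K$ by repeated use of the Kadison--Singer theorem~\cite{MSS15}. This is combined with a partial coloring theorem for convex bodies~\cite{RR23}, Talagrand's reduction to $O(d\log d)$ segments~\cite{Tal90} and Spencer's theorem.

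\paragraph{Volume ratios.}
Reis~\cite{Rei26} answered Schechtman's question by proving the optimal bound $O(\sqrt{n\log(2d/n)})$ for $n \le d$ vectors. He estimates the volume of quotients of sections of the $\ell_1$-ball by means of the Lewis and John positions, Gordon's escape theorem and Carl's inequality. The Bourgain--Milman inequality and two theorems of~\cite{RR23} then yield the signs in randomized polynomial time.

\paragraph{Linear-size sparsifiers.}
Reis and Rothvoss~\cite{RR26} showed that $O(d)$ segments suffice to approximate any zonotope within a constant factor, after which Spencer's theorem gives $\vb(K,K) = O(\sqrt d)$. Their proof needs a volume bound for the symmetric part of an asymmetric convex body, and again the partial coloring theorem of~\cite{RR23}. The construction takes time exponential in $m$. Dai and Kosov~\cite{DK26} obtain linear size by another route, from a selector theorem of Kadison--Singer type and the Lov\'asz local lemma.

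\subsection{Our contributions}

We prove the theorem of Heck, Reis and Rothvoss, including its algorithmic part, without any of the theorems above. The argument gives Reis's sharper bound directly, with an explicit constant and without randomness.

\begin{theorem}\label{thm:main}
Let $K \subseteq \setR^d$ be a zonotope, let $v_1,\ldots,v_n \in K$ and put $N := \min\{n,d\}$. A deterministic polynomial time algorithm finds $x \in \{-1,1\}^n$ with
\[
  \Big\|\sum_{j=1}^n x_jv_j\Big\|_K \le 64\sqrt{N\ln(ed/N)} .
\]
In particular, $\vb(K,K) \le 64\sqrt d$.
\end{theorem}

Like~\cite{HRR22,Rei26}, we first choose coordinates using the weights of Lewis~\cite{Lew78}. A crude version is enough. For $c \in \setR^m$ and $D \subseteq [m]$, write $c(D) := \sum_{i \in D}c_i$.

\begin{definition}\label{def:lewis}
A matrix $A \in \setR^{m \times d}$ is in \emph{approximate Lewis position} with weights $c \in \setR^m_{>0}$ if
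\[
  \sum_{i=1}^m \frac{A_iA_i^\top}{c_i} = I_d, \qquad \|A_i\|_2 \le c_i \ \text{ for all } i, \qquad c([m]) \le 2d .
\]
\end{definition}

Our algorithm moves a fractional coloring in small steps. It records the change of the signed sum as a combination $\sum_i y_iA_i$ and tries to keep $\|y\|_\infty$ small. In the algorithms for Spencer's theorem, a coordinate $y_i$ that becomes too large is frozen, which costs one linear constraint. With $m$ coordinates we cannot afford this. But a vector has many representations as a combination of the $A_i$, so the contribution of the frozen segments can be \emph{rerouted} through the others. Our main technical statement is that the number of constraints needed for this is governed by the weight of the frozen set.

\begin{theorem}\label{thm:reroute}
Let $A$ be in approximate Lewis position with weights $c$, and let $D \subseteq [m]$. There is a subspace $G \subseteq \setR^m$ of codimension at most $2c(D)$ such that for each $g \in G$ there are numbers $(f_i)_{i \notin D}$ with
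\[
  \sum_{i \notin D} f_iA_i = \sum_{i \in D} g_iA_i, \qquad
  \sum_{i \notin D} c_if_i^2 \le \sum_{i \in D} c_ig_i^2, \qquad
  \|f\|_\infty^2 \le 2\sum_{i \in D} c_ig_i^2 .
\]
Both $G$ and $f$ can be computed in polynomial time.
\end{theorem}

Since the total weight is at most $2d$, the walk can then be analyzed as if $K$ had only $O(d)$ segments.

The design of the walk is borrowed. Freezing the heaviest coordinates and moving where an exponential potential has small second derivative is the strategy of~\cite{LRR17}, and the hyperbolic cosine potential goes back to Spencer~\cite{Spe77}. Discarding the large eigenvalues of a matrix of small trace is also a familiar step, used for instance in~\cite{LRR17,HRR22}. What we add is Theorem~\ref{thm:reroute} and its use inside such a walk. The further results of~\cite{HRR22}, on Gaussian measure and on pairs of zonotopes, are neither used nor reproved.

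\section{Preliminaries}

\paragraph{Two elementary estimates.}
The function $s \mapsto s\ln(ed/s)$ is increasing on $(0,d]$, so it is at most $d$ there. For $a \in \setR$ and $|t| \le 1$ we have
\begin{equation}\label{eq:cosh}
  \tfrac12\big(\cosh(a+t) + \cosh(a-t)\big) = \cosh(a)\cosh(t) \le (1+t^2)\cosh(a).
\end{equation}

\paragraph{Discrepancy theory.}
The following standard observation (see~\cite{BF81,LSV86}) leaves at most $d$ vectors to be colored.

\begin{lemma}\label{lem:vertex}
Given $v_1,\ldots,v_n \in \setR^d$, one can find in polynomial time a point $x \in [-1,1]^n$ with $\sum_j x_jv_j = 0$ and at most $\min\{n,d\}$ coordinates in $(-1,1)$.
\end{lemma}
\begin{proof}
Take a vertex $x$ of the nonempty polytope $\{x \in [-1,1]^n : \sum_j x_jv_j = 0\}$. The vectors $v_j$ with $|x_j|<1$ are linearly independent, since otherwise $x$ could move in both directions along a dependence.
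\end{proof}

\paragraph{Zonotopes.}
All we need about the norm of $K = A^\top B_\infty^m$ is that $\|A^\top y\|_K \le \|y\|_\infty$ for $y \in \setR^m$. We delete the zero rows of $A$ and pass to the span of $K$, which does not increase the bound in Theorem~\ref{thm:main}. Thus $A$ has rank $d$. Applying one invertible linear map to both $K$ and the $v_j$ does not change the problem, so the next lemma lets us assume approximate Lewis position.

\begin{lemma}\label{lem:lewis}
Let $A \in \setR^{m \times d}$ have rank $d$ and no zero rows. One can find in polynomial time weights $c$ and an invertible matrix $T$ such that the matrix with rows $TA_1,\ldots,TA_m$ is in approximate Lewis position with weights $c$.
\end{lemma}

This is known~\cite{Lew78,CP15}. Appendix~\ref{app:lewis} has a short proof.

\paragraph{Computation.}
The zonotope is given by its matrix $A$. Vectors $u_j \in B_\infty^m$ with $v_j = A^\top u_j$ are found once, by linear programming. As is customary, we describe the algorithm with exact real arithmetic. Appendix~\ref{app:bits} supplies the routine changes for the bit model.

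\section{Rerouting in zonotopes}

In this section $A$ is in approximate Lewis position with weights $c$, and $K = A^\top B_\infty^m$. We prove Theorem~\ref{thm:reroute} and then use it to choose one step of the walk.

\subsection{Proof of Theorem~\ref{thm:reroute}}

The idea is that outside a few directions, the segments in $D$ account for at most half of the identity matrix, so the remaining segments can take their place.

\begin{proof}[Proof of Theorem~\ref{thm:reroute}]
The matrix $B := \sum_{i \in D} A_iA_i^\top/c_i$ is positive semidefinite and has trace $\sum_{i \in D}\|A_i\|_2^2/c_i \le c(D)$. So the span $W$ of its eigenvectors with eigenvalue at most $\frac12$ has codimension at most $2c(D)$ in $\setR^d$. The same bound holds for the codimension of
\[
  G := \Big\{ g \in \setR^m : \sum_{i \in D} g_iA_i \in W \Big\}.
\]
Fix $g \in G$. Since $I_d-B$ maps $W$ onto itself, there is a $w \in W$ with $(I_d-B)w = \sum_{i \in D} g_iA_i$. Set $f_i := \langle A_i,w\rangle/c_i$ for $i \notin D$. From $I_d-B = \sum_{i \notin D}A_iA_i^\top/c_i$ we get
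\[
  \sum_{i \notin D} f_iA_i = (I_d-B)w = \sum_{i \in D} g_iA_i
  \qquad\text{and}\qquad
  E := \sum_{i \notin D} c_if_i^2 = w^\top(I_d-B)w .
\]
As $w \in W$, we have $w^\top Bw \le \frac12\|w\|_2^2 \le E$. By Cauchy--Schwarz,
\[
  E = \sum_{i \in D} g_i\langle A_i,w\rangle
  \le \Big(\sum_{i \in D} c_ig_i^2\Big)^{1/2}\big(w^\top Bw\big)^{1/2}
  \le \Big(\sum_{i \in D} c_ig_i^2\Big)^{1/2}E^{1/2},
\]
so $E \le \sum_{i \in D} c_ig_i^2$. Finally, $\|A_i\|_2 \le c_i$ gives $f_i^2 \le \|w\|_2^2 \le 2E$.
\end{proof}

\subsection{Choosing a direction}

Think of $p_i$ below as the price of using segment $i$. We freeze the expensive segments. Rerouting then moves their contribution to cheaper ones, which keeps the total cost under control.

\begin{lemma}\label{lem:direction}
Let $v_1,\ldots,v_k \in K$ with $k \ge 1$, let $p \in \setR^m_{>0}$ and put $\Phi := \sum_{i=1}^m c_ip_i$. One can find in polynomial time a unit vector $z \in \setR^k$ and a vector $h \in \setR^m$ with $\sum_j z_jv_j = A^\top h$ such that
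\begin{enumerate}
\item[(a)] $h_i = 0$ whenever $p_i > 4\Phi/k$;
\item[(b)] $\sum_{i=1}^m c_ip_ih_i^2 \le 4\Phi$;
\item[(c)] $\|h\|_\infty \le 2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U \in [-1,1]^{m \times k}$ have columns $u_j$ with $v_j = A^\top u_j$, and denote its rows by $U_i$. Put $\tau := 4\Phi/k$ and $D := \{i : p_i > \tau\}$, so that $c(D) \le \Phi/\tau = k/4$. With $G$ from Theorem~\ref{thm:reroute}, the subspace $H := \{z \in \setR^k : Uz \in G\}$ has dimension at least $k/2$. If $\mathcal{Z}$ is an orthonormal basis of $H$, then
\[
  \sum_{z \in \mathcal{Z}}\ \sum_{i=1}^m c_ip_i\langle U_i,z\rangle^2 \le \sum_{i=1}^m c_ip_i\|U_i\|_2^2 \le k\Phi .
\]
Hence for some $z \in \mathcal{Z}$, the vector $g := Uz \in G$ satisfies $\sum_i c_ip_ig_i^2 \le 2\Phi$.

Take $f$ from Theorem~\ref{thm:reroute}, and set $h_i := 0$ for $i \in D$ and $h_i := g_i+f_i$ for $i \notin D$. Then $A^\top h = A^\top g = \sum_j z_jv_j$ and (a) holds. By the definition of $D$,
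\[
  \sum_{i \notin D} c_ip_if_i^2 \le \tau\sum_{i \notin D} c_if_i^2 \le \tau\sum_{i \in D} c_ig_i^2 \le \sum_{i \in D} c_ip_ig_i^2 .
\]
Therefore
\[
  \sum_{i=1}^m c_ip_ih_i^2 \le 2\sum_{i \notin D} c_ip_i(g_i^2+f_i^2) \le 2\sum_{i=1}^m c_ip_ig_i^2 \le 4\Phi,
\]
which is (b). For (c), note that $g_i^2 \le \|U_i\|_2^2 \le k$, and so $f_i^2 \le 2k\cdot c(D) \le k^2$.
\end{proof}

\section{The vector balancing constant $\vb(K,K)$}

Keep $A$, $c$ and $K$ as above and fix $v_1,\ldots,v_n \in K$. Our step size is $\delta := \frac{1}{2d}$. Coordinate $j$ of a point $x \in [-1,1]^n$ is \emph{active} if $|x_j| \le 1-\delta$.

\subsection{Partial colorings by a deterministic walk}

\begin{lemma}\label{lem:partial}
Let $s \in [1,d]$ and let $x^0 \in [-1,1]^n$ have at most $s$ active coordinates. Changing only these, one can find in polynomial time a point $x \in [-1,1]^n$ with at most $s/2$ active coordinates and
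\[
  \Big\|\sum_{j=1}^n (x_j-x_j^0)v_j\Big\|_K \le 10\sqrt{s\ln(ed/s)} .
\]
\end{lemma}

\begin{proof}
Put $L := \ln(ed/s) \ge 1$ and $\eta := \sqrt{L/s}$. For $x \in \setR^n$ and $y \in \setR^m$ define
\[
  \Phi(y) := \sum_{i=1}^m c_i\cosh(\eta y_i), \qquad \Psi(x,y) := \ln\Phi(y) - 5\eta^2\|x\|_2^2 .
\]
Start at $(x,y) := (x^0,0)$. While $x$ has $k > s/2$ active coordinates, do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:direction} to the $k$ vectors $v_j$ with $j$ active and the prices $p_i := \cosh(\eta y_i)$. Pad the resulting $z$ with zeros to a vector in $\setR^n$.
\item Move to whichever of the two points $(x,y) \pm \delta(z,h)$ has the smaller value of $\Psi$.
\end{enumerate}
Only active coordinates of $x$ move, each by at most $\delta$. So at all times $x \in [-1,1]^n$ and $k \le s$, and
\begin{equation}\label{eq:invariant}
  \sum_{j=1}^n (x_j-x_j^0)v_j = A^\top y .
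\end{equation}

\noindent{\bf Claim.} \emph{Every step decreases $\Psi$ by at least $\eta^2\delta^2$.}

\noindent{\bf Proof of Claim.} By (c),
\begin{equation}\label{eq:small}
  \eta\delta\|h\|_\infty \le 2\eta\delta s = \sqrt{sL}/d \le 1 .
\end{equation}
So \eqref{eq:cosh} and (b) give
\[
  \frac{\Phi(y+\delta h)+\Phi(y-\delta h)}{2} \le \Phi(y) + \eta^2\delta^2\sum_{i=1}^m c_ip_ih_i^2 \le (1+4\eta^2\delta^2)\,\Phi(y).
\]
On average over the two signs, $\ln\Phi$ thus grows by at most $4\eta^2\delta^2$, by concavity of the logarithm, while $\|x\|_2^2$ grows by exactly $\delta^2$. This proves the claim.

\medskip
After $t$ steps, the claim gives
\[
  \ln\frac{\Phi(y)}{\Phi(0)} + t\eta^2\delta^2 \le 5\eta^2\big(\|x\|_2^2-\|x^0\|_2^2\big) \le 5\eta^2s = 5L .
\]
Both terms on the left are nonnegative. Hence the walk stops after at most $5s/\delta^2 \le 20d^3$ steps, and $\Phi(y) \le \Phi(0)e^{5L} \le 2de^{5L}$ throughout.

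It remains to bound $\|y\|_\infty$. By (a), just before any step that changes $y_i$ we have
\[
  e^{\eta|y_i|} \le 2p_i \le \frac{8\Phi(y)}{k} \le \frac{32d}{s}\,e^{5L} = 32e^{6L-1}.
\]
By \eqref{eq:small}, just after that step $\eta|y_i| \le \ln 32 + 6L \le 10L$. So $\|y\|_\infty \le 10L/\eta = 10\sqrt{sL}$ at the end, and \eqref{eq:invariant} finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lewis} we may assume that $A$ is in approximate Lewis position. Begin with the point from Lemma~\ref{lem:vertex}, for which the sum is zero and all but at most $N$ coordinates are $\pm1$. Apply Lemma~\ref{lem:partial} with $s = 2^{-r}N$ for $r = 0,1,\ldots,\lfloor\log_2N\rfloor$ in turn. No active coordinate is then left. Rounding each coordinate to the nearest sign gives $x \in \{-1,1\}^n$ and changes the sum by at most $N\delta \le \frac12$ in $\|\cdot\|_K$.

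Write $L_0 := \ln(ed/N) \ge 1$ and $q := 2^{-1/2}$. In round $r$ we have $\ln(ed/s) \le (1+r)L_0$, so
\[
  \Big\|\sum_{j=1}^n x_jv_j\Big\|_K \le \frac12 + 10\sqrt{NL_0}\,\sum_{r \ge 0} q^r\sqrt{1+r} .
\]
By Cauchy--Schwarz, the series is at most
\[
  \Big(\sum_{r \ge 0} q^r\Big)^{1/2}\Big(\sum_{r \ge 0}(1+r)q^r\Big)^{1/2} = (1-q)^{-3/2} < 6.31 .
\]
The total is therefore at most $64\sqrt{NL_0} \le 64\sqrt d$.
\end{proof}

\section{Open problems}

Theorem~\ref{thm:reroute} lets us treat a zonotope as if it had $O(d)$ segments without constructing such an approximation. We do not know whether it also helps to make the result of~\cite{RR26} efficient.

\begin{question}
Can a walk of this kind find, in polynomial time, a zonotope $Q$ with $O(d)$ segments and $Q \subseteq K \subseteq 2Q$?
\end{question}

We have not optimized the constant $64$. It would be interesting to know whether passing from cubes to zonotopes costs anything at all.

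\begin{question}
Is the supremum of $\vb(K,K)/\sqrt d$, over all $d$ and all zonotopes $K \subseteq \setR^d$, the same as the supremum over cubes?
\end{question}

\appendix

\section{Computing the weights}\label{app:lewis}

We run the iteration of Cohen and Peng~\cite{CP15}. As in~\cite{JLS22}, overestimates of the Lewis weights are all we need.

\begin{proof}[Proof of Lemma~\ref{lem:lewis}]
For $c \in \setR^m_{>0}$ define
\[
  M(c) := \sum_{i=1}^m \frac{A_iA_i^\top}{c_i}, \qquad F(c)_i := \big(A_i^\top M(c)^{-1}A_i\big)^{1/2} > 0 .
\]
Start with $c := \mathbf{1}$ and replace $c$ by $F(c)$ until $c([m]) \le 2d$.

The map $F$ is monotone: if $c \le c'$ coordinatewise, then $M(c) \succeq M(c')$ and so $F(c) \le F(c')$. Also $F(\mathbf 1) \le \mathbf 1$, because the numbers $F(\mathbf 1)_i^2$ are the diagonal entries of the orthogonal projection $A(A^\top A)^{-1}A^\top$. By induction, every iterate satisfies $F(c) \le c$.

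Next, $\sum_i F(c)_i^2/c_i = \tr[M(c)^{-1}M(c)] = d$, so $\sum_i F(c)_i \le \sqrt{d\cdot c([m])}$ by Cauchy--Schwarz. Each iteration thus replaces $\rho := c([m])/d$ by at most $\sqrt\rho$, and we stop after $O(\log\log(4m))$ iterations. With $T := M(c)^{-1/2}$ we get $\sum_i (TA_i)(TA_i)^\top/c_i = I_d$ and $\|TA_i\|_2 = F(c)_i \le c_i$.
\end{proof}

\section{Finite precision}\label{app:bits}

For rational input, the following three changes give a polynomial number of bit operations and preserve the bound of Theorem~\ref{thm:main}.

\paragraph{Weights.}
Obtain the next iterate $c'$ by rounding each $F(c)_i$ up to an integer power of $1.1$. The entries of $c$ are such powers too, so $F(c) \le c' \le c$ and hence $F(c') \le c'$. Now $\rho$ is replaced by at most $1.1\sqrt\rho$, and the bound on the number of iterations still holds. Since $F(c)_i \ge F(\mathbf 1)_i\,(\min_\ell c_\ell)^{1/2}$, all weights stay in $[\min_i F(\mathbf 1)_i^2,\,1]$, so they have polynomial encoding length.

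\paragraph{Directions.}
Do not apply $T$. Instead, in the proof of Theorem~\ref{thm:reroute}, replace $I_d$ by $M := M(c)$ and $\|w\|_2^2$ by $w^\top Mw$. Diagonalize the quadratic form $M-2B$ by symmetric Gaussian elimination, and let $W$ be spanned by the basis vectors on which it is nonnegative. By Sylvester's law of inertia, $W$ has the same codimension as before. On $W$ we have $w^\top Bw \le \frac12w^\top Mw$, so $M-B$ is injective there. The proof then goes through with $G := \{g : \sum_{i \in D}g_iA_i \in (M-B)W\}$. In Lemma~\ref{lem:direction}, use Gram--Schmidt without normalizing. For rational $p$, this computes $(z,h)$ exactly, up to a common positive scalar.

\paragraph{The walk.}
Use rational prices with $\cosh(\eta y_i) \le p_i \le 1.1\cosh(\eta y_i)$. An exact step then decreases $\Psi$ by at least $0.6\,\eta^2\delta^2$. Compare the two values of $\Psi$ up to error $2^{-b}$, and round each coordinate that moves to a multiple of $2^{-b}$ within distance $2^{-b}$, keeping $x \in [-1,1]^n$. Rounding changes $\Psi$ by at most $(\eta+10\eta^2n)2^{-b}$, and $\eta \ge d^{-1/2}$. So for a suitable $b = O(\log(2mnd))$, each step decreases $\Psi$ by at least $\frac12\eta^2\delta^2$, and there are at most $40d^3$ steps.

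In the bound on $y_i$, the number $32$ becomes $35.2$, which gives $\|y\|_\infty \le 9.6\sqrt{sL}+2^{-b}$. All $v_j$ and $A_i$ lie in $K$, so each step adds an error of $K$-norm at most $(n+m)2^{-b}$ to \eqref{eq:invariant}. For $b$ of the same order, these additive errors total less than $0.4$, and Lemma~\ref{lem:partial} holds as stated.

\end{document}
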